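\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem*{example*}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\frob}{Frob}
\DeclareMathOperator{\gl}{GL}
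\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\title{Opening the Black Box: recovering an elliptic curve\\ from its Frobenius traces in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an elliptic curve over a number field can be recovered from
its traces of Frobenius in deterministic polynomial time. If the curve
has good reduction outside $S$ and its $j$-invariant has logarithmic
height at most $h$, the traces at primes of norm
$O(h^2\log^3h+\log N(S))$ give a short list containing the
$j$-invariant. A Faltings--Serre test set then gives an equation in the
isogeny class. It follows that the elliptic $L$-function map of Anshel
and Goldfeld, with output length $(\log B)^{2+\varepsilon}$, is not a
one-way function.

The method extends to every one-parameter family with infinite monodromy,
including abelian surfaces with quaternionic multiplication, and, given a
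recently announced zero-free half-plane, to abelian surfaces with real
multiplication. For abelian varieties of any fixed dimension we reduce
the problem, in polynomial time, to finding approximately shortest lattice
vectors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be a number field and $S$ a finite set of its primes. Following
Arg\'aez-Garc\'ia and Cremona \cite{AC}, we call \emph{Black Box} an
oracle which returns, for any prime $\p\notin S$ that we name, the
characteristic polynomial $F_\p$ of Frobenius in a Galois representation
unramified outside $S$. The Hecke eigenvalues of a newform are the typical
example. For a rational Hilbert or Bianchi newform of weight two, one
expects the representation to come from an elliptic curve, or from an
abelian surface with quaternionic multiplication \cite{CDPSV}. Over a
field such as $\Q(i)$ no general construction of this variety is known.
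The algorithms of \cite{AC} extract from the Box the determinant, the
residual representation and part of the $2$-isogeny graph, and so give
information about a curve which one may be unable to find.

In this paper we ask for the variety itself. Suppose that the Box does
come from a variety.
\begin{itemize}
\item Can we write down an equation for it?
\item How many primes must we ask about, and can the work be done in time
  polynomial in the length of the answer?
\item For which families of varieties is this possible?
\end{itemize}

Elliptic curves with given traces are at present found by sieved searches
\cite{Bober}, from $S$-integral points on auxiliary curves \cite{CL}, or
from periods \cite{GMS}; for abelian surfaces see \cite{DK}. None of these
methods is known to run in time polynomial in the logarithms of the height
and the conductor. Anshel and Goldfeld \cite{AG} conjectured that the
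problem is hard already over $\Q$, and proposed it as the basis of a
one-way function. For curves $y^2=x^3+ax+b$ with $a\ge0$ and discriminant
of size $B$, Agathocleous, Kim and Wang \cite{AKW} obtain running times
$B^{5/6+\varepsilon}$ classically and $B^{5/12+\varepsilon}$ on a quantum
computer, and they report that no polynomial-time algorithm is known. We
invert this function on almost all inputs in time a power of $\log B$
(Corollary~\ref{cor:AG}).

Section~\ref{sec:background} fixes notation and recalls the results we
quote. In Section~\ref{sec:lists} we use lattice reduction to find a
polynomial vanishing at every point of small height whose residues lie in
given lists. A trace of Frobenius leaves only about $\sqrt p$
possibilities for $j\bmod p$, and in Section~\ref{sec:elliptic} this turns
out to be enough to find an elliptic curve. In Section~\ref{sec:curve} we
show that a Frobenius polynomial cuts down the possibilities by a power of
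$p$ on any curve with infinite monodromy. In Section~\ref{sec:family} we
use this repeatedly, lowering the dimension by one each time, to find a
point in a general family. Section~\ref{sec:abelian} treats abelian
varieties, and Section~\ref{sec:examples} gives applications.

Some statements use the following property.
\begin{itemize}
\item[(Z)] There is a $\theta<1$ such that no Dedekind zeta function has a
  zero with real part greater than $\theta$.
\end{itemize}
This follows from the Generalised Riemann Hypothesis. Unconditional proofs
have been announced by Cureton and Thorner \cite{CT} and, with
$\theta=7/8$, by Liu \cite{Liu}, building on \cite{OAI}. As these are
recent preprints, we mark each use of (Z). Everything not so marked is
unconditional.

Our results are summarised in two theorems. We write $N(S)$ for the
product of the norms of the primes in $S$. A \emph{comparison set} is a
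Faltings--Serre test set for $K$ and $S$; see
Definition~\ref{def:comparison}.

\begin{theorem}\label{thm:elliptic}
Fix a number field $K$. Let $E/K$ be an elliptic curve with good reduction
outside $S$, presented as a Black Box, whose $j$-invariant has logarithmic
height at most $h\ge2$. There are deterministic algorithms for the
following tasks.
\begin{enumerate}
\item Given $h$, and using only primes of norm
  $O(h^2\log^3h+\log N(S))$, compute a list containing $j(E)$, in time
  polynomial in $h+\log N(S)$.
\item Given a comparison set $T$, compute an equation of a curve
  $K$-isogenous to $E$, in time polynomial in $h+\log N(S)+\log N(T)$.
  Here $h$ need not be known.
\item Assuming \textup{(Z)}, do this without $T$, in time polynomial in
  $h+\log N(S)$. If moreover $K$ is allowed to vary, compute the
  $j$-invariant of a curve geometrically isogenous to $E$, in time
  polynomial in $h+\log N(S)+\log|\Delta_K|$.
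\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:abelian}
Fix $K$, and a quasi-projective $K$-variety $M$ with a quasi-finite
morphism $\mu$ to the coarse moduli space $\mathcal A_g$. Let $A/K$ be a
principally polarised abelian variety of dimension $g$ with good reduction
outside $S$, presented as a Black Box, and let $h\ge\max(16,\#S)$. There
is a deterministic algorithm, using only primes of norm $h^{O(1)}$, which
returns a list of $h^{O(1)}$ points containing every $x\in M(K)$ of
logarithmic height at most $h$ with $\mu(x)=[A]$. It takes time
\begin{enumerate}
\item $h^{O(1)}$, if $M$ is a curve;
\item $h^{O((\log\log h)^5)}$, and $h^{O(1)}$ assuming \textup{(Z)}, if
  $M$ is a Hilbert modular surface;
\item $h^{O(1)}$ for any $M$, apart from $O(1)$ calls to a subroutine
  which approximates a shortest vector of a $D$-dimensional lattice within
  a factor $2^{D^\varepsilon}$, where $\varepsilon=\varepsilon(M)>0$.
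\end{enumerate}
Assuming \textup{(Z)}, the points not geometrically isogenous to $A$ can be
removed from the list in time polynomial in $h+\log N(S)$.
\end{theorem}

\subsubsection*{Remarks on complexity}
A query to the Box counts as one step, so the cost of computing Hecke
eigenvalues is not included. The algorithms find a variety when there is
one; they do not prove that a newform has one. In contrast with \cite{AC},
no extensions of $K$ are enumerated, and the last assertion of
Theorem~\ref{thm:elliptic} needs neither the class group nor the units of
$K$. Part 3 of Theorem~\ref{thm:abelian} is only a reduction: we do not
obtain polynomial time for general curves of genus two. The algorithms
have not been implemented.

\subsubsection*{Remarks on earlier methods}
Anshel and Goldfeld already list the residues allowed by each trace, and
they combine the lists by exhaustive Chinese remaindering. The lattice
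method of Section~\ref{sec:lists} goes back to Coppersmith \cite{Cop}. In
one variable it is the list decoding of Chinese remainder codes, due to
Goldreich, Ron and Sudan \cite{GRS} and Guruswami, Sahai and Sudan
\cite{GSS}; see also \cite{BN}, and \cite{BQ,CH} for number fields. It is
an algorithmic form of Gallagher's larger sieve \cite{Gal}. In several
variables, the existence of a polynomial vanishing on a badly distributed
set is the theme of Walsh \cite{Walsh}. The idea of lowering the dimension
repeatedly by auxiliary polynomials, with large monodromy ensuring
progress on every subvariety, appears in the point counts of Ellenberg,
Lawrence and Venkatesh \cite{ELV}. What is new here is that Frobenius
polynomials are shown to give lists short enough to be decoded, uniformly
over the subvarieties which arise, together with the resulting algorithms.

\section{Background}\label{sec:background}

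Let $K$ have degree $d$, ring of integers $\oo$ and discriminant
$\Delta_K$. We assume that $\oo$ is given by an LLL-reduced basis. If
$e^\kappa$ is the largest absolute value of a conjugate of a basis
element, then $d$ and $\kappa$ are polynomially bounded in
$2+\log|\Delta_K|$. For $x\in K^e$ the height is
$h(x)=\sum_v\log\max(1,\|x_1\|_v,\dots,\|x_e\|_v)$, with the absolute
values normalised to satisfy the product formula. On a quasi-projective
variety we fix an embedding to define heights.

All primes at which we query the Box have degree one, and we write $p$ for
the norm of such a prime $\p$. The \emph{weight} of a finite set of primes
is the sum of the logarithms of their norms. We always enlarge $S$ to
contain the primes dividing $6$. When $K$ is fixed, we also include a
fixed set $S_0$ of primes for which $\oo_{S_0}$ is a principal ideal
domain.

We use the following algorithms. Given a basis of a lattice in $\Z^D$, one
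can find a non-zero vector of length at most $\gamma$ times the minimum,
\begin{itemize}
\item with $\gamma=2^{D/2}$, in polynomial time \cite{LLL};
\item with $\gamma=\beta^{O(1+D/\beta)}$, in $\beta^{O(\beta)}$ times
  polynomial time, for any block size $\beta\ge2$ \cite{Schnorr}.
\end{itemize}
The roots in $K$ of a polynomial over $K$ can be found in polynomial time
\cite{LenA}, as can the trace of an elliptic curve over a finite field
\cite{Schoof}.

\subsection{Comparing two representations}

The argument of Lagarias and Odlyzko \cite{LO}, with $\theta$ in place of
$1/2$, gives the following consequence of (Z); see also \cite{FSW}. There
is a constant $c_0\ge2$ such that, for any Galois extension $K'/K$ with
group $G$, any conjugacy class $C\subseteq G$ and any
$x\ge(2+\log|\Delta_{K'}|)^{c_0}$,
\begin{equation}\label{eq:cheb}
 \Bigl|\sum_{\p}\log p-\frac{|C|}{|G|}\,x\Bigr|\le\frac{x^{1-1/c_0}}{|G|}.
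\end{equation}
The sum is over the unramified primes of degree one with $p\le x$ and
$\frob\p\in C$. The next lemma is the standard argument of Faltings
\cite{Fal} and Serre.

\begin{lemma}\label{lem:FS}
Fix $n,r\ge1$. There is a finite set $T$ of primes of degree one, disjoint
from $S$, with the following property. If
$\rho_1,\rho_2\colon G_K\to\gl_n(\Z_2)$ are unramified outside $S$, and
$\tr\rho_1(\sigma^r)=\tr\rho_2(\sigma^r)$ holds for $\sigma=\frob\p$ for
all $\p\in T$, then it holds for all $\sigma\in G_K$. Assuming
\textup{(Z)}, we may take all primes of degree one outside $S$ with
$p\le(\log N(S)+\log|\Delta_K|)^{c_1}$, where $c_1$ depends only on $n$
and $r$.
\end{lemma}
\begin{proof}
By Newton's identities, $\sigma\mapsto\tr\rho_i(\sigma^r)$ is a difference
of two characters of bounded dimension. After increasing $n$ we may
therefore take $r=1$. Let $R$ be the $\Z_2$-algebra spanned by the image
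of $\rho_1\times\rho_2$, and $G$ the image of $G_K$ in $(R/2R)^*$. Then
$|G|\le2^{2n^2}$. If the traces differ, divide their difference by the
largest possible power of $2$ and reduce modulo $2$. This gives a non-zero
class function on $G$. So it suffices that $T$ should meet every Frobenius
class in every Galois extension $K'/K$ of degree at most $2^{2n^2}$
unramified outside $S$. These satisfy
$\log|\Delta_{K'}|\ll_n\log N(S)+\log|\Delta_K|$. Both assertions follow,
the second from \eqref{eq:cheb}.
\end{proof}

The $r$th powers in a compact $2$-adic Lie group contain an open subgroup.
Hence, by Faltings' isogeny theorem, two abelian varieties whose Tate
modules satisfy the conclusion of the lemma are geometrically isogenous.
If $r=1$ they are $K$-isogenous.

\begin{definition}\label{def:comparison}
A \emph{comparison set} for $K$ and $S$ is a set $T$ as in
Lemma~\ref{lem:FS} with $n=2$ and $r=1$.
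\end{definition}

\subsection{Families}

Fix an embedding $K\subset\C$.

\begin{definition}
A \emph{family} consists of a closed subscheme $X\subseteq\A^m$ over
$\oo[1/N_0]$, with $N_0$ even, a smooth projective morphism
$f\colon Y\to X$, and an integer $w\ge0$. Put $\FF=R^wf_*\Q_2$. The family
is \emph{large} if $\FF$ has infinite monodromy on every smooth connected
complex curve with a non-constant morphism to $X_\C$.
\end{definition}

By the theorem of the fixed part, a variation of Hodge structure with
finite monodromy becomes constant on a finite cover. So a family is large
whenever its period map has discrete fibres.

For $\bar x\in X(\F_\p)$, let $F_{\bar x}$ be the characteristic
polynomial of Frobenius on $\FF_{\bar x}$. By Deligne, it has integer
coefficients and its roots have absolute value $p^{w/2}$. For a fixed
family it can be computed in time $p^{O(1)}$: count the points of the
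fibre over boundedly many extensions of $\F_\p$, and take the part of
weight $w$ of the zeta function.

\section{Identifying a point from lists of residues}\label{sec:lists}

Let $\PP$ be a set of primes of degree one, of weight $W>0$. Suppose that
for each $\p\in\PP$ we have a list $\Omega_\p\subseteq\F_\p^e$ with at most
$L$ elements, where $L\ge1$ is an integer. Say that $t\in K^e$ \emph{fits}
the lists if the primes $\p\in\PP$ at which $t$ is integral and reduces
into $\Omega_\p$ have weight at least $W/2$.

Put $\delta=\lceil(8L)^{1/e}\rceil$ and $D=d\delta^e$. The polynomials in
$\oo[t_1,\dots,t_e]$ of degree less than $\delta$ in each variable form a
copy of $\Z^D$. Let $\Lambda\subseteq\Z^D$ consist of those whose
reduction modulo $\p$ vanishes on $\Omega_\p$ for every $\p\in\PP$. A
basis of $\Lambda$ is found in polynomial time by linear algebra.

\begin{lemma}\label{lem:lattice}
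Let $Q\in\Lambda$ be non-zero, of length at most $\gamma$ times the
minimum. If
\begin{equation}\label{eq:condition}
 d\bigl(\kappa+\log(D\gamma)\bigr)+e\delta h\le W/4,
\end{equation}
then $Q(t)=0$ for every $t\in K^e$ with $h(t)\le h$ which fits the lists.
\end{lemma}
\begin{proof}
The index of $\Lambda$ is at most $\exp(LW)$, and $LW/D\le W/8d$. By
Minkowski's theorem, $\Lambda$ has a non-zero vector with entries at most
$\exp(W/8d)$ in absolute value. So the absolute values of the entries of
$Q$ have sum at most $D\gamma\exp(W/8d)$. For each embedding
$\sigma\colon K\to\C$ we get
\[
 |\sigma Q(t)|\le D\gamma\exp(\kappa+W/8d)\,\max_i(1,|\sigma t_i|)^{e\delta}.
\]
At each finite place, $\|Q(t)\|_v\le\max_i(1,\|t_i\|_v)^{e\delta}$. At
each prime where $t$ reduces into $\Omega_\p$, we have
$\|Q(t)\|_\p\le1/p$. If $Q(t)\ne0$, the product formula gives
\[
 0\le d\bigl(\kappa+\log(D\gamma)\bigr)+W/8+e\delta h-W/2\le-W/8,
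\]
which is absurd.
\end{proof}

\begin{corollary}\label{cor:one}
Let $e=1$, and suppose that
\begin{equation}\label{eq:one}
 W\ge32L(h+d^2)+4d\kappa.
\end{equation}
Then we can compute at most $8L$ elements of $K$, including every $t$ with
$h(t)\le h$ which fits the lists. The time is polynomial in $L$,
$\log|\Delta_K|$ and the largest norm in $\PP$.
\end{corollary}
\begin{proof}
Here $\delta=8L$ and $D=8dL$. The LLL algorithm gives $Q$ with
$\log(D\gamma)\le D$, so \eqref{eq:one} implies \eqref{eq:condition}.
Return the roots of $Q$ in $K$.
\end{proof}

\section{Determining an elliptic curve}\label{sec:elliptic}

Let $E/K$ have good reduction outside $S$, and let $a_\p$ be its trace of
Frobenius at $\p$.

\subsection{Determining the $j$-invariant}

For a prime $\p\notin S$ of degree one, let $\Omega_\p\subseteq\F_\p$ be
the set of $j$-invariants of elliptic curves over $\F_\p$ with trace
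$a_\p$. It is computed in time $p^{O(1)}$ by counting points. Clearly
$j(E)$ is integral at $\p$ and reduces into $\Omega_\p$. By Deuring's
theorem, the number of curves with trace $a_\p$ is the Kronecker class
number of $a_\p^2-4p$. Hence \cite[Proposition 1.9]{Len}
\begin{equation}\label{eq:deuring}
 \#\Omega_\p\ll\sqrt p\,\log p\,(\log\log p)^2,
\end{equation}
with an absolute constant. Thus the primes up to $y$ have weight about
$y$, while their lists have length about $\sqrt y$. Condition
\eqref{eq:one} will hold as soon as $\sqrt y$ is somewhat larger than $h$.

\begin{proposition}\label{prop:j}
For fixed $K$, a list containing $j(E)$ can be computed in time polynomial
in $h+\log N(S)$, using the primes with
$p\le y=C_K(h^2\log^3h+\log N(S))$, where $C_K$ is a constant. Assuming
\textup{(Z)}, for varying $K$ this can be done with both $y$ and the time
polynomial in $h+\log N(S)+\log|\Delta_K|$.
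\end{proposition}
\begin{proof}
Let $\PP$ consist of the primes of degree one outside $S$ with $p\le y$.
For large $C_K$ the prime ideal theorem gives
$W\ge y/2-\log N(S)\ge y/4$. By \eqref{eq:deuring} we may take
$L\ll\sqrt y\log y(\log\log y)^2$. As $y\ge C_Kh^2\log^3h$, the ratio
$Lh/y$ is as small as we please when $C_K$ is large. So \eqref{eq:one}
holds, and Corollary~\ref{cor:one} applies.

For varying $K$, take $y$ to be a large fixed power of
$h+\log N(S)+\log|\Delta_K|$, and obtain $W\ge y/4$ from \eqref{eq:cheb}
with $K'=K$.
\end{proof}

\begin{example}\label{ex:37}
Let $K=\Q$ and $S=\{2,3,37\}$, and let the Box contain the newform
attached to $y^2+y=x^3-x$. The first four lists are
\[
\begin{array}{c|cccc}
p&5&7&11&13\\ \hline
a_p&-2&-1&-5&-2\\
\Omega_p&\{1,3\}&\{0,3\}&\{5\}&\{0,4,6,11\}
\end{array}
\]
They leave $16$ of the $5005$ residue classes. The true value
$j=110592/37$ has residues $1,3,5,6$. As primes are added, the number of
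surviving classes grows exponentially; Corollary~\ref{cor:one} avoids
listing them.
\end{example}

\subsection{Determining the twist}

Now let $K$ be fixed. The first step in the next proof is of the kind used
in \cite{CL}.

\begin{proposition}\label{prop:twist}
Let $j\in K$, and let $T$ be a finite set of primes of degree one outside
$S$. In time polynomial in $h(j)+\log N(S)+\log N(T)$, we can find an
elliptic curve over $K$ with invariant $j$, good reduction outside $S$,
and trace $a_\p$ at every $\p\in T$, or show that there is none.
\end{proposition}
\begin{proof}
For each $\q\in S\setminus S_0$, find a generator $\pi_\q$ of
$\q\oo_{S_0}$. To do so, multiply $\q$ by fixed ideal class
representatives supported on $S_0$, and enumerate short vectors in
dimension $d$. The group $\oo_S^*$ is generated by the $\pi_\q$ and the
fixed group $\oo_{S_0}^*$.

We first find one curve $E_0$ with invariant $j$ and good reduction
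outside $S$. We need $j\in\oo_S$. If $j=0$ or $1728$, take $y^2=x^3+1$ or
$y^2=x^3+x$. Otherwise, as $\oo_S$ is principal and contains $1/6$, such a
curve has an equation $y^2=x^3+ax+b$ over $\oo_S$ with
$\Delta=4a^3+27b^2\in\oo_S^*$. Then
\[
 a^3=j\Delta/6912,\qquad b^2=(1728-j)\Delta/216^2 .
\]
Conversely, any $\Delta\in\oo_S^*$ for which these equations are soluble
in $K$ gives such a curve. Only the class of $\Delta$ modulo sixth powers
matters. The exponent of each $\pi_\q$ modulo $6$ is forced by the
valuations of $j$ and $1728-j$ at $\q$. This leaves boundedly many
classes, and we try each one.

Let $k=6$, $4$ or $2$ according as $j=0$, $j=1728$ or neither. The curves
with invariant $j$ and good reduction outside $S$ are the twists of $E_0$
by $u\in\oo_S^*/(\oo_S^*)^k$. The trace of such a twist at $\p\in T$
depends only on the class of $u$ in $\F_\p^*/(\F_\p^*)^k$.

If $E_0$ is supersingular at $\p$, all these traces are zero, since
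$p\ge5$. If it is ordinary, then $k\mid p-1$, and the twists have
Frobenius $\zeta\pi$, where $\pi$ is that of $E_0$ and $\zeta^k=1$. Since
$\pi/\bar\pi$ is not a root of unity, the $k$ classes give distinct
traces. So each $\p\in T$ imposes no condition, an impossible condition,
or one linear congruence modulo $k$ on the exponents of $u$. We find this
condition by Schoof's algorithm, applied to the at most six classes which
occur, and we solve the resulting linear system.
\end{proof}

\begin{example*}[continuation of Example~\ref{ex:37}]
For $j=110592/37$ we may take $\Delta=-37/16$ and
$E_0\colon y^2=x^3-x+\frac14$. The four traces in the table are non-zero.
The quadratic characters of $-1,2,3,37$ at $p=5,7,11,13$ give the rows
$(0,1,1,1)$, $(1,0,1,0)$, $(1,1,0,0)$, $(0,1,0,1)$, which are independent
over $\F_2$. So these traces single out $E_0$ among its $16$ twists.
\end{example*}

\begin{algorithm}[H]\label{alg:elliptic}
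\caption{To determine an elliptic curve from its Black Box.}
\Input{A set $S$, a comparison set $T$, and the Black Box of an elliptic
  curve $E/K$ with good reduction outside $S$.}
\Output{A curve $K$-isogenous to $E$.}
\For{$h=2,4,8,\dots$}{
  Let $y=C_K(h^2\log^3h+\log N(S))$\;
  Compute $\Omega_\p$ for the primes $\p\notin S$ of degree one with
  $p\le y$\;
  Compute $\Lambda$, and find a short $Q\in\Lambda$ by LLL\;
  \For{\textup{each root $j\in K$ of $Q$}}{
    \If{\textup{Proposition~\ref{prop:twist} gives a curve $E'$}}{
      \Return $E'$.}
  }
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Part 1 is Proposition~\ref{prop:j}. Any curve returned by
Algorithm~\ref{alg:elliptic} is $K$-isogenous to $E$, because $T$ is a
comparison set. The algorithm stops at the latest when $h\ge h(j(E))$.
This proves part 2. Under (Z), Lemma~\ref{lem:FS} supplies a comparison
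set of polynomial weight, which gives the first half of part 3.

For varying $K$, use the second assertion of Proposition~\ref{prop:j},
again for $h=2,4,8,\dots$. For each candidate $j$, write down an integral
equation $E_j$ of polynomial size with invariant $j$. Compare the traces
of $(\frob\p)^{12}$ for $E_j$ and for the Box, as in Lemma~\ref{lem:FS}
with $r=12$. Here $S$ is enlarged by the primes dividing the discriminant
of the equation; we need only a bound for their weight, so no factoring is
required. The value $j(E)$ passes this test, because twisting multiplies
the eigenvalues by twelfth roots of unity. Any $E_j$ which passes is
geometrically isogenous to $E$.
\end{proof}

\section{Frobenius polynomials along a curve}\label{sec:curve}

For other families there is no class number formula. In its place we prove
a weaker bound which holds on every curve with infinite monodromy. In this
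section, implied constants depend only on $n$.

For $g\in U(n)$, let $b_1(g),\dots,b_n(g)$ be the elementary symmetric
functions of its eigenvalues. Given $g_0\in U(n)$, put
\[
 \Phi(g)=4^{-n-1}\sum_{i=1}^n|b_i(g)-b_i(g_0)|^2,
\]
so that $0\le\Phi\le1$ on $U(n)$.

\begin{lemma}\label{lem:compact}
There is $c_2=c_2(n)>0$ with the following property. Let
$H\subseteq U(n)$ be a non-trivial closed connected semisimple subgroup,
and let $g\in U(n)$ normalise $H$. Then, for all $g_0$ and all $\eta>0$,
the set $\{k\in H:\Phi(gk)\le\eta\}$ has Haar measure $O(\eta^{c_2})$.
\end{lemma}
\begin{proof}
There are finitely many such $H$ up to conjugacy, so we may fix $H$.

First, the characteristic polynomial is not constant on $gH$. Indeed,
after multiplying $g$ by an element of $H$, we may assume that it
preserves a maximal torus of $H$ and a Weyl chamber. It then commutes with
the circle subgroup $s(z)$ defined by the sum of the positive coroots. The
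eigenvalues of $gs(z)$ have the form $\lambda_iz^{a_i}$, with some
$a_i\ne0$, so they take infinitely many values. Hence
$\max_{k\in H}\Phi(gk)>0$. This maximum is continuous in $(g,g_0)$, which
ranges over a compact set. So it is at least some constant $c_3>0$.

Next, choose circle subgroups $s_1,\dots,s_r$ such that every element of
$H$ is a product $s_1(z_1)\cdots s_r(z_r)$. For each $k\in H$, the function
\[
 (z_1,\dots,z_r)\mapsto\Phi\bigl(gk\,s_1(z_1)\cdots s_r(z_r)\bigr)
\]
is a trigonometric polynomial of bounded degree with maximum at least
$c_3$. Such a polynomial is at most $\eta$ only on a set of measure
$O(\eta^{c_2})$. (For one variable, factor the polynomial. For several,
apply the inductive hypothesis with $\sqrt\eta$ to the largest coefficient
with respect to $z_r$.) Now average over $k$, and use the invariance of
Haar measure.
\end{proof}

\begin{proposition}\label{prop:curve}
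There is $c=c(n)\in(0,1)$ with the following property. Let $\CC/\F_p$ be a
smooth affine geometrically connected curve, with $p$ odd, and let
$b=\dim H^1_c(\CC_{\overline\F_p},\Q_2)$. Let $\FF$ be a lisse
$\Q_2$-sheaf of rank $n$ on $\CC$ which is pure and tamely ramified, with
infinite geometric monodromy. Then any given polynomial is the Frobenius
polynomial of $O((1+b)p^{1-c})$ points of $\CC(\F_p)$.
\end{proposition}
\begin{proof}
We follow the proof of Deligne's equidistribution theorem \cite[3.5]{Del}.
Identify $\overline\Q_2$ with $\C$ and twist $\FF$ to have weight $0$. It
is geometrically semisimple \cite[3.4.1]{Del}, so we may replace it by its
semisimplification. Let $G'\subseteq G$ be the Zariski closures of the
geometric and arithmetic monodromy groups. Then $G$ is reductive and
$G/G'$ is abelian. The identity component of $G'$ is non-trivial, and is
semisimple by \cite[1.3.9]{Del}.

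Choose a maximal compact subgroup $J$ of $G$, which we may take inside
$U(n)$, and put $J'=J\cap G'$. For $x\in\CC(\F_p)$, the semisimple part of
Frobenius at $x$ is conjugate in $G$ to some $g_x\in J$. All the $g_x$ lie
in one coset of $J'$. Let $g_0$ be one of them which has the given
polynomial; if there is none, there is nothing to prove.

Let $\pi$ be an irreducible algebraic representation of $\gl_n$. By
tameness and the Euler characteristic formula, $H^1_c$ of the sheaf
$\pi(\FF)$ has dimension at most $b\dim\pi$. Its weights are at most $1$
\cite[3.3]{Del}, and $H^2_c$ is the space of coinvariants of $G'$ in
$\pi$, twisted by $-1$. The trace formula therefore gives
\begin{equation}\label{eq:deligne}
 \Bigl|\sum_x\tr\pi(g_x)-p\int_{J'}\tr\pi(g_0k)\,dk\Bigr|
 \le b\sqrt p\,\dim\pi .
\end{equation}

For an integer $i\ge2$, consider the class function $\varphi=(1-\Phi)^i$
on $U(n)$. It takes values in $[0,1]$, and equals $1$ at each $g_x$ that
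we wish to count. It is a combination of the characters with highest
weight in $[-i,i]^n$, with coefficients of absolute value at most $1$.
These characters have total dimension $i^{O(1)}$. Applying
Lemma~\ref{lem:compact} with $\eta=i^{-1/2}$ to each connected component
of $g_0J'$, we find
\[
 \int_{J'}\varphi(g_0k)\,dk\ll i^{-c_2/2}+e^{-\sqrt i}\ll i^{-c_2/2}.
\]
By \eqref{eq:deligne}, the number of points in question is
$O(p\,i^{-c_2/2}+b\sqrt p\,i^{O(1)})$. Take $i$ to be a small power of $p$.
\end{proof}

\section{Determining a point in a family}\label{sec:family}

Fix $K$, a large family $Y\to X\subseteq\A^m$, and an integer $r\ge1$.
Implied constants may depend on these. In order to allow for twisting, we
let the Box give several answers.

\begin{definition}
A \emph{loose Box} returns, for each prime $\p\nmid N_0$ of degree one, a
set $\LL_\p$ of at most $r$ polynomials. Put
$X_\p=\{\bar x\in X(\F_\p):F_{\bar x}\in\LL_\p\}$. Given $h\ge2$, a
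\emph{solution} is a point $x\in X(K)$ with $h(x)\le h$ which is integral
at $\p$ and reduces into $X_\p$ for all but at most $h$ of these primes.
\end{definition}

We approach the solutions through subvarieties of decreasing dimension.

\begin{definition}
A \emph{description of level} $e$, where $0\le e\le m$, consists of
coordinates $x_1,\dots,x_m$, obtained from the original ones by a matrix
in $\gl_m(\Z)$, and of polynomials $f_i\in K[x_1,\dots,x_e,x_i]$ for
$e<i\le m$, such that $f_i$ is monic in $x_i$ and vanishes at every
solution. Its \emph{size} $B$ is $h$ plus the number of bits needed to
write down the matrix and the $f_i$ in dense form.
\end{definition}

At level $m$ there are no polynomials, and at level $0$ the solutions can
be read off. If some $f_i$ equals $1$ there are no solutions, and we stop.
Since the number of variables is bounded, resultants, squarefree parts and
characteristic polynomials can all be computed in polynomial time.

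\subsection{Bounding the lists}

Take a description of level $e\ge1$ and size $B$, and write
$t=(x_1,\dots,x_e)$. Replace each $f_i$ by its monic squarefree part.

We shall need the specialisation theorem for tame fundamental groups, in
the following form \cite[XIII, \S2]{SGA1}, \cite[\S8.17]{Katz}. Let
$\mathcal B$ be a connected regular scheme whose generic point has
characteristic zero. Let $\mathcal U$ be the complement in
$\mathbb P^1_{\mathcal B}$ of a divisor which is finite \'etale over
$\mathcal B$. Then every finite \'etale cover of $\mathcal U$ is tame on
every geometric fibre, and the fundamental groups of the geometric fibres
all have conjugate images in $\pi_1(\mathcal U)$.

\begin{lemma}\label{lem:cover}
There is a constant $c\in(0,1)$ such that we can compute, in time
$B^{O(1)}$, a non-zero $z\in K[t]$ and a positive multiple $N$ of $N_0$
with the following property. The polynomials $z$ and $f_i$ have
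coefficients in $\oo[1/N]$, and if $Z\subseteq X$ is defined over this
ring by $f_{e+1}=\dots=f_m=0$ and $z\ne0$, then
\[
 \#\bigl(Z(\F_\p)\cap X_\p\bigr)\le B^{O(1)}p^{e-c}
\]
for every prime $\p\nmid N$ of degree one.
\end{lemma}
\begin{proof}
The algebra $R=K[x_1,\dots,x_m]/(f_{e+1},\dots,f_m)$ is free over $K[t]$,
of rank $\nu\le B^{O(1)}$. For each of the fixed equations $g$ of $X$,
write the characteristic polynomial of multiplication by $g$ on $R$ as
$s^k\chi_g(s)$, with $\chi_g(0)\ne0$. Let $z_0\in K[t]$ be the product of
the $\chi_g(0)$ and the discriminants of the $f_i$, and let $z$ be its
squarefree part.

Regard $z$ as a polynomial in $x_e$. Let $\xi\in K[x_1,\dots,x_{e-1}]$ be
the product of its leading coefficient and its discriminant, or $\xi=z$ if
it has degree zero. Then $\xi\ne0$. Choose $N$ so that all these
polynomials are defined over $\oo[1/N]$, so that $z_0$ divides a power of
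$z$ over this ring, and so that some coefficient of $\xi$ is a unit in it.

We now work over $\oo[1/N]$. Let $U\subseteq\A^e$ be defined by $z\ne0$,
and let $V\to U$ be defined by the $f_i$. It is finite \'etale of degree
$\nu$; in particular $V$ is reduced. On $U$ the polynomials $s^k$ and
$\chi_g(s)$ are comaximal. So $V$ splits into a part where $g$ is
nilpotent, hence zero, and a part where $g$ is invertible. Therefore
$Z=V\cap X$ is open and closed in $V$, and is finite \'etale over $U$.

Let $\mathcal B\subseteq\A^{e-1}$ be defined by $\xi\ne0$. The part
$\mathcal U$ of $U$ over $\mathcal B$ satisfies the hypothesis of the
specialisation theorem. Consider the geometric generic fibre of $Z$ over
$\mathcal B$, and embed its ground field in $\C$. Each of its components
is a smooth curve in $X_\C$ on which $x_e$ is not constant. As the family
is large, $\FF$ has infinite monodromy on each.

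Apply the specialisation theorem to $Z\to U$ and to the direct image of
$\FF$. It shows that, for each $\tau\in\mathcal B(\F_\p)$, the sheaf $\FF$
is tame with infinite monodromy on every geometric component of the fibre
$Z_\tau$. There are at most $\nu$ components, and by tameness their Euler
characteristics have sum at least $-\nu\deg z$. A rational point of the
smooth curve $Z_\tau$ lies on a geometrically connected component. So, by
Proposition~\ref{prop:curve}, $Z_\tau$ has $O(\nu(2+\deg z)p^{1-c})$
points in $X_\p$. There are at most $p^{e-1}$ values of $\tau$.

Finally, $\xi$ is non-zero modulo $\p$, so it has at most
$(\deg\xi)p^{e-2}$ zeros in $\F_\p^{e-1}$. Above each there are at most
$\nu p$ points of $Z(\F_\p)$.
\end{proof}

\subsection{Lowering the level}

Let $y=B^{c_4}$, for a large constant $c_4$. Let $\PP$ consist of the
primes $\p\nmid N$ of degree one with $p\le y$, and let
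$\Omega_\p\subseteq\F_\p^e$ be the projection of $Z(\F_\p)\cap X_\p$.
These lists can be computed in time $y^{O(1)}$. We form $\Lambda$ as in
Section~\ref{sec:lists}, with $L=\max(1,\max_\p\#\Omega_\p)$. Note that
$D\ll L\le y^m$.

\begin{lemma}\label{lem:descend}
There is a constant $c_5>0$ such that the following holds when $c_4$ is
large enough. From a non-zero $Q\in\Lambda$ of length at most
$\exp(c_5y)$ times the minimum, we can compute a description of level
$e-1$ in time $B^{O(1)}$.
\end{lemma}
\begin{proof}
Let $x$ be a solution with $z(t(x))\ne0$. In the current coordinates its
height is at most $h'=B^{O(1)}$. With $B^{O(1)}$ exceptions, each
$\p\in\PP$ has the property that $x$ reduces into $X_\p$ and $z(t(x))$ is
a unit at $\p$. At such a prime, $t(x)$ reduces into $\Omega_\p$.

The exponents $O(1)$ here, and in Lemma~\ref{lem:cover}, do not depend on
$c_4$. So for large $c_4$ we have $W\ge y/2$, the exceptional primes have
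weight less than $W/2$, and $t(x)$ fits the lists. By
Lemma~\ref{lem:cover},
\[
 e\delta h'\le B^{O(1)}y^{1-c/e}.
\]
Thus \eqref{eq:condition} holds with $h'$ in place of $h$, if
$c_5=1/(16d)$ and $c_4$ is large. By Lemma~\ref{lem:lattice},
$Q(t(x))=0$. Hence the non-zero polynomial $zQ\in K[t]$ vanishes at every
solution.

If $zQ$ is constant there are no solutions. Otherwise, choose integers
$0\le a_i\le\deg(zQ)$ such that its homogeneous part of highest degree
does not vanish at $(a_1,\dots,a_{e-1},1)$. Substitute $x_i+a_ix_e$ for
$x_i$, for $i<e$. Then $zQ$ becomes a constant multiple of a polynomial
$f_e$ which is monic in $x_e$. For $i>e$, replace $f_i$ by the resultant
of $f_e$ and $f_i$ with respect to $x_e$. This is monic in $x_i$ and
vanishes at every solution.
\end{proof}

\begin{algorithm}[H]\label{alg:family}
\caption{To determine the solutions for a loose Box.}
\Input{A bound $h$, and a loose Box for the fixed large family.}
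\Output{A list containing every solution.}
Start with the empty description of level $m$\;
\For{$e=m,m-1,\dots,1$}{
  Compute $z$ and $N$ by Lemma~\ref{lem:cover}\;
  Compute the lists $\Omega_\p$ and the lattice $\Lambda$\;
  Find a short non-zero $Q\in\Lambda$\;
  Pass to level $e-1$ by Lemma~\ref{lem:descend}\;
}
\Return the points of $X(K)$ at which $f_1(x_1)=\dots=f_m(x_m)=0$.
\end{algorithm}

\begin{theorem}\label{thm:family}
Algorithm~\ref{alg:family} uses only primes of norm $h^{O(1)}$, and
returns a list of $h^{O(1)}$ points containing every solution. Apart from
at most $m$ searches for a short vector, it takes time $h^{O(1)}$. For
these searches:
\begin{enumerate}
\item it always suffices to approximate within a factor $2^{D^{1/2m}}$;
\item if $\#X_\p\ll p\sqrt{\log p}$, and in particular if
  $\dim X_K\le1$, they can be done in time $h^{O(1)}$;
\item if $\#X_\p\ll p\log p\,(\log\log p)^2$, they can be done in time
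  $h^{O((\log\log h)^5)}$, for $h\ge16$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of the $m$ stages replaces $B$ by $B^{O(1)}$, so all sizes are
$h^{O(1)}$. By Lemma~\ref{lem:descend}, it remains to ensure that
$\log\gamma=o(y)$ at each stage. In case 1 this holds because
$D^{1/2m}\ll\sqrt y$.

In case 2 we have $D\ll y\sqrt{\log y}$. Take the block size
$\beta=\lceil(\log y)^{3/4}\rceil$. Then
$\log\gamma\ll(1+D/\beta)\log\beta=o(y)$, and
$\beta^{O(\beta)}=y^{o(1)}$.

In case 3 take $\beta=\lceil\log y\,(\log\log y)^4\rceil$. Again
$\log\gamma=o(y)$, and now $\beta^{O(\beta)}=y^{O((\log\log y)^5)}$.
\end{proof}

\section{Determining an abelian variety}\label{sec:abelian}

We deduce Theorem~\ref{thm:abelian} from Theorem~\ref{thm:family}. Two
things are needed: a family over the coarse space $M$, and a class number
bound in the case of real multiplication.

\subsection{Coarse moduli}

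The moduli space $\mathcal A_{g,3}$ with full level $3$ structure is
finite over $\mathcal A_g$ and carries an abelian scheme. Divide $M$ into
finitely many affine locally closed subvarieties $X$, over each of which
the reduced pull-back $X'$ of $\mathcal A_{g,3}$ is finite \'etale, of
some degree $\nu$. Let $Y\to X'$ be the abelian scheme, and spread out
over some $\oo[1/N_0]$. The composite $Y\to X$ is a family, with $w=1$. It
is large because $\mu$ is quasi-finite. A point of height at most $h$ in
$M$ has height $O(h)$ in the affine coordinates of its stratum.

Let $\bar x\in X(\F_\p)$, and let $A'/\F_\p$ be a principally polarised
abelian variety with moduli point $\mu(\bar x)$. Over an extension of
$\F_\p$ of bounded degree, the fibre $Y_{\bar x}$ becomes a union of $\nu$
copies of $A'$, since the schemes of polarised isomorphisms are finite
\'etale of bounded degree. So there is a constant $r_0$ such that
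\begin{itemize}
\item[$(*)$] the $r_0$th powers of the roots of $F_{\bar x}$ are the
  $r_0$th powers of the Frobenius eigenvalues of $A'$, each repeated $\nu$
  times.
\end{itemize}
For $\p\notin S$, let $\LL_\p$ consist of the monic polynomials over $\Z$
of degree $2g\nu$ which are related in this way to the polynomial $F_\p$
of $A$. For $\p\in S$, let $\LL_\p$ be empty. These sets are easily
computed and have bounded size, so they form a loose Box. If $x\in X(K)$
has height at most $h$ in $M$ and $\mu(x)=[A]$, then $x$ is a solution for
this Box, with $h$ replaced by $O(h+\#S)$.

\subsection{Real multiplication}

Fix a real quadratic field $F$. By a \emph{triple} we mean a principally
polarised abelian surface $A'$ together with an action of $\oo_F$ fixed by
the Rosati involution. The Hilbert modular surface is the coarse moduli
space of triples.

\begin{lemma}\label{lem:RM}
Let $p\ge5$ be unramified in $F$. The number of isomorphism classes of
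triples over $\F_p$ with a given Frobenius polynomial is
$O(p\log p\,(\log\log p)^2)$. Assuming \textup{(Z)}, it is
$O(p(\log\log p)^3)$.
\end{lemma}
\begin{proof}
The Frobenius $\pi$ of a triple satisfies $\pi^2-\alpha\pi+p=0$ with
$\alpha\in\oo_F$. The polynomial determines $\alpha$ up to conjugacy, so
we fix $\alpha$. As $\sqrt p\notin F$, the element $\alpha^2-4p$ is
totally negative, and $F'=F(\pi)$ is a quartic CM field. Each
$V_\ell(A')$ is free of rank one over $F'\otimes\Q_\ell$. The same holds
at $\ell=p$ for the rational Dieudonn\'e module, because the ground field
is $\F_p$. So the algebra of $F$-linear endomorphisms is $F'$.

By Tate's theorem, all the surfaces in question are $F$-linearly
isogenous. Pulling back along isogenies to one of them, as in \cite{Wat},
we see that a surface with its $\oo_F$-action is determined by the class
of a fractional ideal of $\oo_F[\pi]$. Two compatible principal
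polarisations on it differ by a unit of $\oo_F$, and give isomorphic
triples if this unit is a square. So it suffices to count ideal classes.

Write $(\alpha^2-4p)=\ff_0^2\mathfrak d$, where $\mathfrak d$ is the
discriminant of $F'/F$. The ring $\oo_F[\pi]$ is a quadratic order over a
Dedekind domain. Hence each fractional ideal is invertible over its ring
of multipliers, which is $\oo_F+\ff\oo_{F'}$ for some $\ff\mid\ff_0$.
Writing $h_{F'}$ for the class number, the number of classes is at most
\[
 h_{F'}\sum_{\ff\mid\ff_0}N\ff\prod_{\q\mid\ff}(1+N\q^{-1})
 \ll h_{F'}\,N\ff_0\,(\log\log p)^2 .
\]
Since $F$ is fixed, the class number formula gives
$h_{F'}\ll\sqrt{N\mathfrak d}\,L(1,\chi)$, where $\chi$ is the character of
$F'/F$. Also $N\ff_0\sqrt{N\mathfrak d}\le4p$. So the count is
$O(p\,L(1,\chi)(\log\log p)^2)$, and the first assertion follows from the
standard bound $L(1,\chi)\ll\log p$.

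Under (Z), apply \eqref{eq:cheb} to $F'/F$, and put
$x_0=(2+\log|\Delta_{F'}|)^{c_0}$. By partial summation, the primes of
norm greater than $x_0$ contribute $O(1)$ to $\log L(1,\chi)$. The others
contribute at most $\log\log x_0+O(1)$. Hence $L(1,\chi)\ll\log\log p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Apply Theorem~\ref{thm:family} to each stratum $X$, with the loose Box
constructed above. This gives parts 1 and 3.

For part 2, enlarge $N_0$ so that each stratum embeds in the integral
coarse moduli scheme of triples. Every $\F_\p$-point of that scheme is
represented by a triple over $\F_\p$, by Galois descent over a finite
field. If the point lies in $X_\p$, then $(*)$ leaves boundedly many
possibilities for the Frobenius polynomial of the triple. So
Lemma~\ref{lem:RM} bounds $\#X_\p$. Case 3 of Theorem~\ref{thm:family}
applies, and so does case 2 under (Z).

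Finally, assume (Z), and let $x$ be a point of the list. The fibre $Y_x$
has good reduction outside a set of primes of weight $h^{O(1)}$. Compare
$H^1(Y_x)$ with $H^1(A)^{\oplus\nu}$ by Lemma~\ref{lem:FS}, with $r=r_0$.
By $(*)$, the test is passed if $\mu(x)=[A]$. If it is passed, the two
representations have the same traces on an open subgroup. By Faltings'
theorem, the abelian variety with moduli point $\mu(x)$ is then
geometrically isogenous to $A$.
\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{The function of Anshel and Goldfeld}

The input of this function is a curve $E\colon y^2=x^3+ax+b$, with
$a,b\in\Z$ and $B\le4a^3+27b^2\le2B$. The output is a run
$a_E(m),\dots,a_E(m+k)$ of coefficients of its $L$-series \cite{AG,AKW}.
The set of bad primes is not given. As in \cite{AG}, we bound the
coefficients of the equation, requiring $|a|,|b|\le B$. The function is
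defined for any polylogarithmic $m$ and $k$; we treat the following range.

\begin{corollary}\label{cor:AG}
Fix $\varepsilon>0$, and suppose that $k\ge(\log B)^{2+\varepsilon}$ and
$1\le m\le k$. For large $B$, a list containing $j(E)$ can be computed from
the output in time polynomial in $k$. For any $u\ge1$, a preimage can be
computed in time polynomial in $k$ and $u$ for all but a proportion
$O(1/u+B^{-1/6}\log B)$ of the inputs.
\end{corollary}
\begin{proof}
Let $\PP$ consist of the primes $p\ge5$ in $[m,m+k]$, with $\Omega_p$
defined by $a_E(p)$ as before. Then $W\ge k/2$, while
$L\le k^{1/2+o(1)}$ and $h(j(E))\ll\log B$. So \eqref{eq:one} holds. The
primes dividing the discriminant have weight $O(\log B)$, so $j(E)$ fits
the lists, and Corollary~\ref{cor:one} gives the first assertion.

If $ab\ne0$, the value $j$ determines the fraction
$a^3/b^2=27j/(4(1728-j))$. In lowest terms, its numerator and denominator
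differ from $a^3$ and $b^2$ by a common factor dividing $\gcd(a,b)^3$. We
try all factors up to $u^3$, and check each resulting curve against the
output. This succeeds if $ab\ne0$ and $\gcd(a,b)\le u$.

It remains to count the other inputs. There are $O(B^{1/2})$ with $ab=0$.
In general $|a|\ll B^{2/3}$, and for given $a$ the admissible $b$ fill at
most two intervals, of length $O(B/\sqrt{B+|a|^3})$. So the number of
inputs with $a\ne0$, in which $a$ and $b$ are both divisible by $q$, is
$O(B^{2/3}/q+B^{5/6}/q^2)$. Summing over $u<q\le B$ gives
$O(B^{2/3}\log B+B^{5/6}/u)$. On the other hand there are $\gg B^{5/6}$
inputs, even if we keep only those with $\gcd(a,b)=1$. (In particular the
proportion is unaffected by restricting to minimal equations.)
\end{proof}

Taking $u$ to be any power of $\log B$ shows that the function is not
one-way in this range, even in the weak sense. We make no claim about the
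remaining inputs. When $S$ is unknown, finding a large quadratic twist
means recovering an integer from its Legendre symbols, which is a
different problem.

\subsection{Other families}

\begin{example}
Consider a rational Bianchi newform of weight two. If it comes from an
elliptic curve, Theorem~\ref{thm:elliptic} finds that curve up to isogeny.
Suppose instead that it comes from an abelian surface with multiplication
by a maximal order in a given quaternion algebra, as in \cite{CDPSV}. The
Frobenius polynomials of the surface are the squares of the Hecke
polynomials. Its moduli point lies on a Shimura curve, and part 1 of
Theorem~\ref{thm:abelian} applies. Part 2 applies to newforms with a real
quadratic coefficient field which come from principally polarised surfaces
with multiplication by the maximal order.
\end{example}

\begin{example}
The quintic threefolds $\sum_{i=0}^4x_i^5=5\psi\,x_0x_1x_2x_3x_4$, with
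$\psi^5\ne1$, form a large family over a curve, with $w=3$. By
Theorem~\ref{thm:family}, a list containing $\psi$ can be computed from
the Euler factors of $H^3$ in time polynomial in $h(\psi)$.
\end{example}

\begin{example}
Let $M$ be the moduli space of curves of genus two. One expects $X_\p$ to
have about $p^{3/2}$ points. The first non-trivial lattice then has
dimension $D$ about $y^{3/2}$, and we need an approximation factor of
about $2^{D^{2/3}}$. We know no polynomial-time way to achieve this. Once
found, however, the polynomials $Q$ can be checked in polynomial time
against the length bound in the proof of Lemma~\ref{lem:lattice}. So, in
every fixed genus, the completeness of the list has a certificate of size
$h^{O(1)}$.
\end{example}

\end{document}
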